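\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\B}{\mathrm{B}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Correlation bounds for sets of elements in a matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction and results}

Give positive weights to the edges of a finite connected graph, and draw a spanning tree $\mathrm{T}$ with probability proportional to the product of its weights. Any two disjoint sets of edges $I$ and $J$ then satisfy
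\begin{equation}\label{eq:trees}
\PP(I\cup J\subseteq \mathrm{T})\le \PP(I\subseteq \mathrm{T})\ \PP(J\subseteq \mathrm{T}).
\end{equation}
The case of two single edges is a classical fact about electrical networks, and the general case follows from it by contracting one edge at a time. See \cite{FM} and \cite[Chapter 4]{LP}.

We ask how much of \eqref{eq:trees} survives in an arbitrary matroid. Throughout, $\M$ is a matroid on a finite set $E$ with positive weights $w=(w_e)$, and $w^S$ stands for $\prod_{e\in S}w_e$. The random basis $\B$ of $\M$ takes each basis $S$ as its value with probability proportional to $w^S$. Our terminology is that of \cite{Oxley}. For disjoint subsets $I$ and $J$ of $E$, with union $K$ and sizes $a$ and $b$, consider the ratio
\[
R(I,J)=\frac{\PP(\B\cap K=K)\ \PP(\B\cap K=\varnothing)}{\PP(\B\cap K=I)\ \PP(\B\cap K=J)}.
\]
The denominator is positive whenever the numerator is, and we put $R(I,J)=0$ when the numerator vanishes. For spanning trees, $R(I,J)\le1$.

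Seymour and Welsh found that the ratio can exceed $1$ already for $a=b=1$ \cite{SW}. Huh, Schr\"oter, and Wang proved by Hodge theory that in this case it never exceeds $2$ \cite{HSW}. Once a constant is present, however, the passage from elements to sets is expensive. The constant is paid once for every pair in $I\times J$, and the result is
\begin{equation}\label{eq:iterated}
R(I,J)\le 2^{ab}.
\end{equation}
A better bound for pairs would not change the form of \eqref{eq:iterated}. The optimal constant for pairs is at least $\frac87$ by \cite{HSW}, and at least $\frac43$ by a construction of Divoux and Wang reported in \cite[Section 1.5]{LL}.

Hu and Xiao derived an inequality of the form \eqref{eq:iterated} for all Lorentzian polynomials \cite{HX}. That class, introduced in \cite{BH}, captures the Hodge--Riemann relations used in \cite{HSW}. It admits no better bound independent of the degree.

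\begin{example}\label{ex:Lorentzian}
Let $L$ be a set of size $2d$ disjoint from $K$, with $d\ge a+b$, and let $0<t<1$. Let $v$ be the vector equal to $1$ on $I$, to $-1$ on $J$, and to $0$ on $L$. Give each $d$-element subset $S$ of $K\cup L$ the weight
\[
\prod_{\{x,y\}\subseteq S}(1-tv_xv_y),
\]
where the product is over the two-element subsets of $S$. After a positive rescaling of the variables, the Hessian of any nonzero partial derivative of order $d-2$ of the generating polynomial is the all-ones matrix, minus $tvv^{\mathsf T}$, minus a positive diagonal matrix. It has at most one positive eigenvalue, so the polynomial is Lorentzian \cite[Theorem 2.25]{BH}. For the corresponding random set,
\[
R(I,J)=(1+t)^{ab}\binom{2d}{d}\binom{2d}{d-a-b}\Big/\binom{2d}{d-a}\binom{2d}{d-b},
\]
which tends to $2^{ab}$ as $d\to\infty$ and $t\to1$.
\end{example}

Much more is known when $\M$ is representable over a field. The basis generating polynomial is then the volume polynomial of a projective variety \cite{HW}, and the reverse Khovanskii--Teissier inequality \cite{LX,JL} gives
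\begin{equation}\label{eq:rKT}
R(I,J)\le\binom{a+b}{a}.
\end{equation}
Huh, Micha{\l}ek, Wang, and Xiao recently extended that inequality from two sets to arbitrary covers \cite[Corollary 1.4]{HMWX}. They deduced correlation inequalities for representable matroids, and conjectured that these extend to all matroids. All these proofs use the variety. For general matroids, we know of no published bound that is independent of the size of the matroid and better than exponential in $ab$.

Our main result is that every matroid satisfies \eqref{eq:rKT} with essentially the square of the constant. We use the entropy form of the binomial coefficient,
\[
\kappa(a,b)=\frac{(a+b)^{a+b}}{a^a\,b^b}=\inf_{0<\theta<1}\theta^{-a}(1-\theta)^{-b},
\]
with $0^0=1$. It lies between $\binom{a+b}{a}$ and $(a+b+1)\binom{a+b}{a}$, and it satisfies $\kappa(a,b)\le2^{a+b}$ and $\kappa(1,b)\le \mathrm{e}\,(b+1)$.

\begin{theorem}\label{thm:sets}
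In any matroid, disjoint sets $I$ and $J$ of sizes $a$ and $b$ satisfy
\[
R(I,J)\le\kappa(a,b)^2
\quad\text{and}\quad
\PP(I\cup J\subseteq\B)\le\kappa(a,b)^2\ \PP(I\subseteq\B)\ \PP(J\subseteq\B).
\]
\end{theorem}

Thus $2^{ab}$ may be replaced by $4^{a+b}$. For fixed $a$, the bound is polynomial in $b$ rather than exponential. In particular, if $\B'$ is obtained by keeping each element of $\B$ independently with probability $\frac14$, then
\[
\PP(I\cup J\subseteq\B')\le\PP(I\subseteq\B)\ \PP(J\subseteq\B).
\]
So one fixed thinning restores \eqref{eq:trees} for all matroids and for sets of all sizes.

Theorem \ref{thm:sets} comes from a structural statement. For spanning trees, the function $\log\PP(I\subseteq\mathrm{T})$ is submodular in $I$. In Section \ref{sec:submodular} we construct a submodular substitute for any matroid.

\begin{theorem}\label{thm:submodular}
Let $K$ be an independent set of $\M$. There is a submodular function $\sigma$ on the subsets of $K$ such that $\sigma(\varnothing)=0$, $\sigma(K)=\log\PP(K\subseteq\B)$, and
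\[
\log\PP(I\subseteq\B)\ge\sigma(I)-\log\kappa\big(|I|,|K\setminus I|\big)\quad\text{for all $I\subseteq K$.}
\]
\end{theorem}

By Example \ref{ex:Lorentzian}, the proof has to use a property of matroids that Lorentzian polynomials lack. It is supplied by a sharp inequality for the random-cluster model. Define the \emph{cyclic part} of a set to be the union of the circuits it contains.

\begin{theorem}\label{thm:cluster}
Let $0<q\le1$, and draw a subset $S$ of $E$ with probability proportional to $w^Sq^{-\rk(S)}$. If $F$ is any real function of the closure of $S$, and $G$ is any real function of the cyclic part of $S$, then
\[
\Cov(F,G)^2\le q\,\Var(F)\,\Var(G).
\]
\end{theorem}

For a graph, this says that the partition of the vertices into clusters and the set of open edges lying on open cycles have maximal correlation at most $\sqrt q$, whatever the graph and the weights. We will use the inequality for the rank and the nullity.

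\begin{example}
The constant in Theorem \ref{thm:cluster} is optimal for each $q<1$. Take the uniform matroid of rank $n$ on $2n$ elements, with all weights $\sqrt q$. As $n\to\infty$, the probability that $|S|=n+k$ becomes proportional to $q^{|k|/2}$. The events ``$S$ does not span'' and ``$S$ contains a circuit'' are disjoint, and each has limiting probability $\sqrt q/(1+\sqrt q)$. The correlation coefficient of their indicators therefore tends to $-\sqrt q$.
\end{example}

How close to the truth is Theorem \ref{thm:sets}? Let $\alpha_{\mathrm{Mat}}(a,b)$ be the supremum of $R(I,J)$ over all weighted matroids and all disjoint sets of sizes $a$ and $b$. Define $\alpha_\FF(a,b)$ likewise, using only the matroids representable over a field $\FF$. For $a=b=1$, these are the correlation constants of \cite{HSW}. The examples in Section \ref{sec:examples} give the following.

\begin{theorem}\label{thm:constants}
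Let $1\le a\le b$, and let $m=\lfloor b/a\rfloor$. For every field $\FF$,
\[
\max\bigg\{\frac87,\ \frac{m}{16\log^2(2m)}\bigg\}^{a}\le\alpha_\FF(a,b)\le\alpha_{\mathrm{Mat}}(a,b)\le\kappa(a,b)^2.
\]
\end{theorem}

Hence $\log\alpha_{\mathrm{Mat}}(a,b)$ equals $\log\binom{a+b}{a}$ up to absolute constant factors, uniformly in $a$ and $b$. Together with \eqref{eq:rKT}, the theorem shows that, as $b/a\to\infty$,
\[
\alpha_\FF(a,b)=\binom{a+b}{a}^{1-o(1)}
\quad\text{and}\quad
\binom{a+b}{a}^{1-o(1)}\le\alpha_{\mathrm{Mat}}(a,b)\le\binom{a+b}{a}^{2+o(1)}.
\]
We have not been able to close the gap between the exponents $1$ and $2$. Our bound also gives nothing new for $a=b=1$, so it does not determine the correlation constants of \cite{HSW}.

We end with four consequences. The first is an analogue of the cover inequality of \cite{HMWX} for all matroids. Its constant is larger than theirs, and it does not settle their conjecture.

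\begin{corollary}\label{cor:covers}
Let $I_1,\ldots,I_m$ be subsets of $K\subseteq E$ such that each element of $K$ lies in exactly $r\ge1$ of them. Then
\[
\PP(K\subseteq\B)^r\le\prod_{l=1}^m\kappa\big(|I_l|,|K\setminus I_l|\big)\ \PP(I_l\subseteq\B).
\]
\end{corollary}

A matroid is Rayleigh exactly when its basis generating polynomial $f$ satisfies $f(w)f(w+x+y)\le f(w+x)f(w+y)$ for all nonnegative vectors $w,x,y$. Every matroid has this property up to a universal rescaling of the increments.

\begin{corollary}\label{cor:polynomial}
The basis generating polynomial $f$ of any matroid satisfies
\[
f(w)\ f\Big(w+\frac{x+y}{4}\Big)\le f(w+x)\ f(w+y)\quad\text{for all $w,x,y\in\mathbb{R}^E_{\ge0}$.}
\]
\end{corollary}

The last two are approximate forms of Rayleigh monotonicity and of negative association.

\begin{corollary}\label{cor:monotone}
Increasing the weights of $b$ elements other than $i$, by any amounts, multiplies $\PP(i\in\B)$ by at most $\mathrm{e}^2(b+1)^2$.
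\end{corollary}

\begin{corollary}\label{cor:association}
Let $\mathcal{A}_1$ and $\mathcal{A}_2$ be increasing events determined by $\B\cap I$ and by $\B\cap J$, where $I$ and $J$ are disjoint sets of sizes $a$ and $b$. Then
\[
\PP(\mathcal{A}_1\cap\mathcal{A}_2)\le5^{a+b}\ \PP(\mathcal{A}_1)\ \PP(\mathcal{A}_2).
\]
\end{corollary}

\section{A Bochner identity for random subsets}\label{sec:Bochner}

The identity in this section is of a known type. For gradients, it belongs to the method of Boudou, Caputo, Dai Pra, and Posta for estimating spectral gaps \cite{BCDP}. Leake and Li have used Bochner identities to bound maximal correlations between blocks of spins, and pairwise correlations in matroids and forests \cite{LL}. We need the identity for flows that are not gradients, where it is a discrete form of the Skorokhod isometry, and we include the proof.

Let $N$ be a finite set, and let $\pi$ be a probability distribution giving positive mass to every subset of $N$. Expectations are over $S$ drawn from $\pi$. For distinct $x,y\in N\setminus S$, put
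\[
c_x(S)=\frac{\pi(S\cup x)}{\pi(S)},\qquad
k_{xy}(S)=\frac{\pi(S\cup x\cup y)\,\pi(S)}{\pi(S\cup x)\,\pi(S\cup y)},\qquad
k_{xx}(S)=0.
\]
A \emph{flow} $\varphi$ assigns a real number $\varphi_x(S)$ to each $S\subseteq N$ and each $x\in N\setminus S$. The \emph{gradient} of a function $g$ is the flow $\nabla_xg(S)=g(S\cup x)-g(S)$. The \emph{divergence} of a flow is the function
\[
\dv\varphi\,(S)=\sum_{x\in S}\varphi_x(S\setminus x)-\sum_{x\notin S}c_x(S)\varphi_x(S).
\]
From now on, an omitted argument is $S$, and the indices $x$ and $y$ run over $N\setminus S$. Summation by parts gives
\begin{equation}\label{eq:parts}
\EE\big[g\dv\varphi\big]=\EE\sum_xc_x\,\varphi_x\,\nabla_xg.
\end{equation}

\begin{lemma}\label{lem:Poisson}
Every function of mean zero is the divergence of a gradient.
\end{lemma}

\begin{proof}
By \eqref{eq:parts}, the operator $g\mapsto\dv\nabla g$ is self-adjoint on the finite-dimensional space $L^2(\pi)$, and its kernel consists of the constants. Its image is the orthogonal complement of the kernel.
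\end{proof}

For a flow $\varphi$ and $x\neq y$, write $\nabla_y\varphi_x=\varphi_x(S\cup y)-\varphi_x(S)$. Define
\[
Q_S(\varphi)=\sum_xc_x\varphi_x^2+\sum_{x,y}c_xc_y\Big[(1-k_{xy})\,\varphi_x\varphi_y+k_{xy}\,\nabla_y\varphi_x\,\nabla_x\varphi_y\Big],
\]
where the second term in the bracket is absent when $x=y$.

\begin{lemma}\label{lem:Bochner}
Every flow $\varphi$ satisfies $\EE\big[(\dv\varphi)^2\big]=\EE\,Q_S(\varphi)$.
\end{lemma}

\begin{proof}
Let $U$ and $V$ be the two sums in the definition of the divergence, so that $\dv\varphi=U-V$. We have $\pi(S\cup x\cup y)=\pi(S)c_xc_yk_{xy}$. Reindexing each sum by the smallest set that occurs in it, we find
\begin{align*}
\EE[U^2]&=\EE\sum_xc_x\varphi_x^2+\EE\sum_{x\ne y}c_xc_yk_{xy}\,\varphi_x(S\cup y)\,\varphi_y(S\cup x),\\
\EE[UV]&=\EE\sum_{x\ne y}c_xc_yk_{xy}\,\varphi_x(S)\,\varphi_y(S\cup x),\\
\EE[V^2]&=\EE\sum_{x,y}c_xc_y\,\varphi_x(S)\,\varphi_y(S).
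\end{align*}
Expanding $\nabla_y\varphi_x\nabla_x\varphi_y$ in $Q_S(\varphi)$ now gives $\EE\,Q_S(\varphi)=\EE[U^2-2UV+V^2]$.
\end{proof}

\section{Proof of Theorem \ref{thm:cluster}}\label{sec:cluster}

We prove a version for three matroids, which is the one needed in Section \ref{sec:submodular}. Let $\M_0,\M_1,\M_2$ be matroids on $N$, with rank functions $\rk_j$ and closure operators $\cl_j$. Assume that each is a quotient of the one before, that is,
\[
\cl_0(S)\subseteq\cl_1(S)\subseteq\cl_2(S)\quad\text{for all $S\subseteq N$.}
\]
For positive weights $w$ and numbers $q_0,q_1,q_2$ in $(0,1]$, let
\[
\pi(S)\ \propto\ w^S\,q_0^{-\rk_0(S)}\,q_1^{-\rk_1(S)}\,q_2^{-\rk_2(S)}.
\]
The log-concavity of such weights, for a matroid and one quotient, was studied by Eur and Huh \cite{EH}.

\begin{proposition}\label{prop:flag}
If $F$ is a function of $\cl_1(S)$, and $G$ is a function of the cyclic part of $S$ in $\M_1$, then under $\pi$,
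\[
\Cov(F,G)^2\le q_1\Var(F)\Var(G).
\]
\end{proposition}

Theorem \ref{thm:cluster} is the case $\M_0=\M_1=\M_2$ and $q_0=q_2=1$. The idea is to keep only the part of a gradient flow that runs along steps raising the rank in $\M_1$. The resulting flow is no longer a gradient, but its divergence remains under control.

\begin{lemma}\label{lem:split}
Let $\varphi=\nabla g$, and define a flow $\psi$ by
\[
\psi_x(S)=\begin{cases}\varphi_x(S)&\text{if $x\notin\cl_1(S)$,}\\ 0&\text{if $x\in\cl_1(S)$.}\end{cases}
\]
Then $(1-q_1)\,Q_S(\psi)\le Q_S(\varphi)$ for every $S$.
\end{lemma}

\begin{proof}
Fix $S$. For $j=0,1,2$, define a matrix indexed by $N\setminus S$ by
\[
P_j(x,y)=\begin{cases}1&\text{if $\cl_j(S\cup x)=\cl_j(S\cup y)\ne\cl_j(S)$,}\\ 0&\text{otherwise.}\end{cases}
\]
It has one all-ones diagonal block for each parallel class of $\M_j/S$, and zeros elsewhere. If $i<j$ and $P_i(x,y)=1$, then $\cl_j(S\cup x)=\cl_j(S\cup y)$ by the quotient property. Therefore $P_j$ is constant on each block of $P_i$. It follows that the three matrices
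\[
A_2=(1-q_2)P_2,\qquad A_1=q_2^{P_2}P_1,\qquad A_0=(1-q_0)\,q_1^{P_1}q_2^{P_2}P_0,
\]
in which all operations are entrywise, are positive semidefinite. Indeed, each is a nonnegative combination of all-ones diagonal blocks.

For $x\ne y$, we have
\[
\rk_j(S\cup x)+\rk_j(S\cup y)-\rk_j(S\cup x\cup y)-\rk_j(S)=P_j(x,y),
\]
so that $k_{xy}=\prod_jq_j^{P_j(x,y)}$. Telescoping this product gives
\[
1-k_{xy}=A_2(x,y)+(1-q_1)A_1(x,y)+A_0(x,y)\quad\text{for $x\ne y$.}
\]
For $x=y$, the left side is $1$, and the right side is $1-\prod_jq_j^{P_j(x,x)}$, which is smaller. Introduce the nonnegative numbers
\[
T_j=\sum_{x,y}c_xc_yA_j(x,y)\,\varphi_x\varphi_y,\qquad
H=\sum_xc_x\varphi_x^2+\sum_{x\ne y}c_xc_yk_{xy}\,(\nabla_y\varphi_x)^2.
\]
Because $\varphi$ is a gradient, $\nabla_y\varphi_x=\nabla_x\varphi_y$. Hence
\begin{equation}\label{eq:lower}
Q_S(\varphi)\ge H+T_2+(1-q_1)T_1.
\end{equation}

Next we evaluate the bracket in $Q_S(\psi)$ for each pair $x,y$.
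\begin{enumerate}[(1)]\itemsep 5pt
\item Suppose that one of the two elements, say $x$, lies in $\cl_1(S)$. Then $\psi_x$ vanishes at $S$ and at every larger set, so the bracket is $0$. In this case $P_1(x,y)=P_2(x,y)=0$, and $(A_1+A_2)(x,y)=0$.

\item Suppose that $P_1(x,y)=1$. If $x\ne y$, then $\psi_x(S\cup y)=\psi_y(S\cup x)=0$, and the bracket is
\[
(1-k_{xy})\,\varphi_x\varphi_y+k_{xy}(-\varphi_x)(-\varphi_y)=\varphi_x\varphi_y.
\]
It is also $\varphi_x\varphi_y$ if $x=y$. In this case $(A_1+A_2)(x,y)=1$, for either value of $P_2(x,y)$.

\item Suppose that $x,y\notin\cl_1(S)$ and $P_1(x,y)=0$. Then $x\notin\cl_1(S\cup y)$ and $y\notin\cl_1(S\cup x)$, so the bracket for $\psi$ equals the bracket for $\varphi$. In this case $P_0(x,y)=0$ as well, and $(A_1+A_2)(x,y)=1-k_{xy}$.
\end{enumerate}
Thus the bracket is always $(A_1+A_2)(x,y)\,\varphi_x\varphi_y$, with the additional term $k_{xy}(\nabla_y\varphi_x)^2$ in the third case. Since $\psi_x^2\le\varphi_x^2$, we obtain
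\[
Q_S(\psi)\le H+T_2+T_1.
\]
Comparison with \eqref{eq:lower} proves the lemma.
\end{proof}

We now prove Proposition \ref{prop:flag}. We may assume that $F$ and $G$ have mean zero and positive variance. By Lemma \ref{lem:Poisson}, there is a gradient $\varphi$ with $\dv\varphi=F$. Let $\psi$ be the flow of Lemma \ref{lem:split}. Lemmas \ref{lem:Bochner} and \ref{lem:split} give
\begin{equation}\label{eq:norm}
(1-q_1)\,\EE\big[(\dv\psi)^2\big]\le\EE[F^2].
\end{equation}

Adding to $S$ an element $x$ of $\cl_1(S)$ does not change the closure, so $\nabla_xF=0$ for such $x$. Adding an element $x$ outside $\cl_1(S)$ creates no circuit of $\M_1$, so $\nabla_xG=0$ for such $x$. By \eqref{eq:parts},
\[
\EE[F\dv\psi]=\EE[F\dv\varphi]=\EE[F^2]\quad\text{and}\quad\EE[G\dv\psi]=0.
\]
Hence $\EE[F^2]=\EE[(F-tG)\dv\psi]$ for every real $t$. The Cauchy--Schwarz inequality and \eqref{eq:norm} yield
\[
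(1-q_1)\,\EE[F^2]\le\EE\big[(F-tG)^2\big].
\]
The minimum of the right side over $t$ is $\Var(F)-\Cov(F,G)^2/\Var(G)$. This proves Proposition \ref{prop:flag}, and with it Theorem \ref{thm:cluster}.

We will use the following limiting case.

\begin{lemma}\label{lem:limit}
Let $\mathcal{S}$ be the family of sets that are independent in $\M_0$ and spanning in $\M_2$, and assume that it is nonempty. Draw $S\in\mathcal{S}$ with probability proportional to $w^Sq^{-\rk_1(S)}$, where $0<q\le1$. Then $F=\rk_1(S)$ and $G=|S|-\rk_1(S)$ satisfy
\[
\Cov(F,G)^2\le q\Var(F)\Var(G).
\]
\end{lemma}

\begin{proof}
A set has the same rank as its closure and the same nullity as its cyclic part. Apply Proposition \ref{prop:flag} with $q_1=q$, with $q_0=q_2=\varepsilon$, and with the weights $\varepsilon w$. Then
\[
\pi(S)\ \propto\ w^Sq^{-\rk_1(S)}\ \varepsilon^{|S|-\rk_0(S)}\ \varepsilon^{\rk_2(N)-\rk_2(S)},
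\]
which converges to the stated distribution as $\varepsilon\to0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:sets} and \ref{thm:submodular}}\label{sec:submodular}

Let $\M$ have rank $d$. Let $K$ be an independent set whose complement $N=E\setminus K$ is spanning. For $I\subseteq K$, define
\[
Z(I)=\sum_Sw^S,
\]
where the sum is over all $S\subseteq N$ for which $S\cup I$ is a basis. The assumptions on $K$ make every $Z(I)$ positive.

\begin{proposition}\label{prop:sigma}
There is a submodular function $\tau$ on the subsets of $K$ such that
\[
\log\frac{Z(J)}{Z(\varnothing)}\ge\tau(J)-\log\kappa\big(|K\setminus J|,|J|\big)\quad\text{for all $J\subseteq K$,}
\]
with equality for $J=\varnothing$ and for $J=K$.
\end{proposition}

The function $\tau$ will be an average of rank functions. Let $\mathcal{S}$ be the family of independent sets $S\subseteq N$ for which $S\cup K$ is spanning. For real $v$, let $\EE_v$ denote expectation for the distribution on $\mathcal{S}$ proportional to $w^S\mathrm{e}^{-v|S|}$. Define
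\[
\tau(J)=\int_{-\infty}^{\infty}\Big(\EE_v\big[\rk(S\cup J)-|S|\big]-|J|\,\mathbf{1}_{v>0}\Big)\,dv.
\]
As $v\to-\infty$, the distribution concentrates on the bases of $\M$ contained in $N$. As $v\to\infty$, it concentrates on the sets $S$ for which $S\cup K$ is a basis. In both limits the integrand decays exponentially, so the integral converges. For every $v$, the integrand is a submodular function of $J$. Therefore $\tau$ is submodular.

Fix $J\subseteq K$, and put $a=|K\setminus J|$ and $b=|J|$. For $S\in\mathcal{S}$, let
\[
\xi(S)=d-\rk(S\cup J),\qquad\eta(S)=\rk(S\cup J)-|S|.
\]
Then $0\le\xi\le a$ and $0\le\eta\le b$. The sets with $(\xi,\eta)$ equal to $(0,0)$, $(0,b)$, and $(a,b)$ have total weights $Z(\varnothing)$, $Z(J)$, and $Z(K)$, respectively. Consider the function
\[
\Lambda(u,v)=\log\sum_{S\in\mathcal{S}}w^S\,\mathrm{e}^{u\xi(S)+v\eta(S)}.
\]
We indicate its partial derivatives by subscripts. The gradient and the Hessian of $\Lambda$ are the mean and the covariance matrix of $(\xi,\eta)$, when $S$ is drawn with probability proportional to its term in the sum.

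\begin{lemma}\label{lem:Hessian}
If $u\le v$, then $\Lambda_{uv}^2\le\mathrm{e}^{u-v}\,\Lambda_{uu}\,\Lambda_{vv}$.
\end{lemma}

\begin{proof}
Let $\M_0$, $\M_1$, $\M_2$ be the restrictions to $N$ of $\M$, $\M/J$, and $\M/K$. Each is a quotient of the one before, and $\mathcal{S}$ is the family of Lemma \ref{lem:limit}. We have
\[
\xi=d-b-\rk_1(S),\qquad\eta=b-\big(|S|-\rk_1(S)\big).
\]
With $q=\mathrm{e}^{u-v}$, the term of $S$ is therefore proportional to $(\mathrm{e}^{-v}w)^Sq^{-\rk_1(S)}$. The assertion is Lemma \ref{lem:limit} for the weights $\mathrm{e}^{-v}w$.
\end{proof}

\begin{lemma}\label{lem:integral}
The function $\Lambda_{uv}$ is absolutely integrable on the half-plane $u\le v$, and
\[
\iint_{u\le v}\Lambda_{uv}\,du\,dv=\tau(J)-\log\frac{Z(J)}{Z(\varnothing)}.
\]
\end{lemma}

\begin{proof}
If $u\le v\le0$, then $(\xi,\eta)=(0,0)$ with probability $1-O(\mathrm{e}^{v})$. If $0\le u\le v$, then $(\xi,\eta)=(a,b)$ with probability $1-O(\mathrm{e}^{-u})$. So there is a constant $C$, depending on the weighted matroid, such that
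\begin{equation}\label{eq:decay}
\Lambda_{uu}+\Lambda_{vv}\le C\min\{1,\mathrm{e}^{v},\mathrm{e}^{-u}\}\quad\text{for $u\le v$.}
\end{equation}
Combining this with Lemma \ref{lem:Hessian}, we get
\[
\int_{-\infty}^\infty|\Lambda_{uv}(v-t,v)|\,dv\le C\,(t+2)\,\mathrm{e}^{-t/2}\quad\text{for $t\ge0$.}
\]
This proves absolute integrability.

As $u\to-\infty$ with $v$ fixed, only the terms with $\xi=0$ remain. Thus $\Lambda_v(u,v)$ tends to $\lambda'(v)$, where
\[
\lambda(v)=\log\sum_{S\in\mathcal{S},\ \xi(S)=0}w^S\,\mathrm{e}^{v\eta(S)}.
\]
On the diagonal, $\Lambda_v(v,v)=\EE_v[\eta]$, because $\xi+\eta=d-|S|$. Integrating first in $u$ gives
\[
\iint_{u\le v}\Lambda_{uv}\,du\,dv=\int_{-\infty}^\infty\big(\EE_v[\eta]-b\,\mathbf{1}_{v>0}\big)\,dv-\int_{-\infty}^\infty\big(\lambda'(v)-b\,\mathbf{1}_{v>0}\big)\,dv.
\]
The first integral on the right is $\tau(J)$. The second is
\[
\lim_{v\to\infty}\big(\lambda(v)-bv\big)-\lim_{v\to-\infty}\lambda(v)=\log Z(J)-\log Z(\varnothing).\qedhere
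\]
\end{proof}

We now prove Proposition \ref{prop:sigma}. If $a=0$ or $b=0$, then $\Lambda_{uv}$ vanishes and $\kappa(a,b)=1$, so Lemma \ref{lem:integral} gives the required equalities. Assume that $a$ and $b$ are positive. For $t\ge0$, put
\[
\Gamma(t)=\int_{-\infty}^\infty\Lambda_{uv}(v-t,v)\,dv.
\]
Along the line $u=v-t$, the gradient of $\Lambda$ travels from $(0,0)$ to $(a,b)$. Hence, with all integrals taken along that line,
\[
\int(\Lambda_{uu}+\Lambda_{uv})\,dv=a,\qquad\int(\Lambda_{uv}+\Lambda_{vv})\,dv=b.
\]
The separate terms are integrable by \eqref{eq:decay}. So the integrals of the nonnegative functions $\Lambda_{uu}$ and $\Lambda_{vv}$ are $a-\Gamma(t)$ and $b-\Gamma(t)$. By Lemma \ref{lem:Hessian} and the Cauchy--Schwarz inequality,
\[
\Gamma(t)^2\le\mathrm{e}^{-t}\,\big(a-\Gamma(t)\big)\big(b-\Gamma(t)\big).
\]
If $0<s<\Gamma(t)$, it follows that $s^2\mathrm{e}^t\le(a-s)(b-s)$. This forces
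\[
s\le\frac{ab}{a+b}\quad\text{and}\quad t\le\log\frac{(a-s)(b-s)}{s^2}.
\]
Computing the area under the positive part of $\Gamma$ by horizontal slices, we obtain
\[
\iint_{u\le v}\Lambda_{uv}\,du\,dv=\int_0^\infty\Gamma(t)\,dt\le\int_0^{ab/(a+b)}\log\frac{(a-s)(b-s)}{s^2}\,ds.
\]
The last integrand has the antiderivative
\[
-(a-s)\log(a-s)-(b-s)\log(b-s)-2s\log s.
\]
At the upper endpoint, $a-s=a^2/(a+b)$ and $b-s=b^2/(a+b)$. The integral is therefore
\[
(a+b)\log(a+b)-a\log a-b\log b=\log\kappa(a,b).
\]
In view of Lemma \ref{lem:integral}, this proves Proposition \ref{prop:sigma}.

\begin{proof}[Proof of Theorem \ref{thm:submodular}]
Extend $\M$ by adding a new element $e'$ parallel to $e$, for every $e\in K$. Write $I'$ for the set of copies of the elements of $I$. In the extended matroid, $K'$ is independent, and its complement $E$ is spanning. For $S\subseteq E$, the set $S\cup I'$ is a basis exactly when $S$ is disjoint from $I$ and $S\cup I$ is a basis of $\M$. Thus
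\[
\PP(I\subseteq\B)=w^I\,Z(I')/Z(\varnothing).
\]
Apply Proposition \ref{prop:sigma} to $K'$, and take $\sigma(I)=\tau(I')+\sum_{e\in I}\log w_e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sets}]
Let $K=I\cup J$. For the first inequality, we may assume that the numerator of $R(I,J)$ is positive. Then $K$ is independent and $E\setminus K$ is spanning. For $X\subseteq K$, the probability that $\B\cap K=X$ is proportional to $w^XZ(X)$. By Proposition \ref{prop:sigma},
\begin{align*}
\log R(I,J)&=\log\frac{Z(K)}{Z(\varnothing)}-\log\frac{Z(I)}{Z(\varnothing)}-\log\frac{Z(J)}{Z(\varnothing)}\\
&\le\tau(K)-\tau(I)-\tau(J)+2\log\kappa(a,b).
\end{align*}
Since $\tau$ is submodular and $\tau(\varnothing)=0$, this is at most $2\log\kappa(a,b)$.

The second inequality is trivial if $K$ is dependent. Otherwise it follows in the same way from Theorem \ref{thm:submodular}.
\end{proof}

\section{Proof of Theorem \ref{thm:constants}}\label{sec:examples}

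Only the lower bound remains to be proved. The ratio $R$ is multiplicative under direct sums, so
\[
\alpha_\FF(a,am)\ge\alpha_\FF(1,m)^a.
\]
Taking the direct sum with a parallel pair, and placing one of its two elements in $J$, leaves $R$ unchanged. Hence $\alpha_\FF(a,b)$ is nondecreasing in $b$. It is proved in \cite{HSW} that $\alpha_\FF(1,1)\ge\frac87$ for every field $\FF$. It is therefore enough to show that
\begin{equation}\label{eq:example}
\alpha_\FF(1,b)\ge\frac{b}{16\log^2(2b)}\quad\text{for all $b\ge1$.}
\end{equation}
We may assume that $\FF$ is a prime field. All weights will be $1$.

Put $n=\lfloor b/\log(2b)\rfloor$ and $d=n+b$. Then
\[
1\le n\le b,\qquad n\ge\frac{b}{2\log(2b)},\qquad \mathrm{e}^{-d/n}\le\frac1{2n}.
\]
Let $\ell\ge d$ be an integer. Start from a cycle of length $n+1$ with a distinguished edge $i$, and replace each of the other edges by a class of $\ell$ parallel edges. Let $N$ be the set of these $n\ell$ edges, and let $\mathrm{Q}$ be the resulting graphic matroid of rank $n$ on $N\cup i$. Represent $\mathrm{Q}$ by vectors $v_e\in\FF^n$.

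Given vectors $z_e\in\FF^b$ for $e\in N\cup i$, let $\M$ be the matroid represented in $\FF^n\oplus\FF^b$ by the vectors $(v_e,z_e)$ together with a basis $J$ of the second summand. We take $I=\{i\}$, and define $Z$ by the formula of Section \ref{sec:submodular}.

\begin{enumerate}[(1)]\itemsep 5pt
\item For every choice of the vectors $z_e$, the contraction $\M/J$ is $\mathrm{Q}$. Therefore
\[
Z(J)=\ell^n,\qquad Z(J\cup i)=n\ell^{n-1}.
\]

\item Let $s_0$ and $s_1$ count the $d$-element spanning sets of $\mathrm{Q}$ that avoid $i$ and that contain $i$, respectively. A uniformly random $d$-element subset of $N$ misses a given class with probability at most $(1-1/n)^d\le1/(2n)$. Therefore
\[
s_0\ge\frac12\binom{n\ell}{d},\qquad s_1\le\binom{n\ell}{d-1}.
\]

\item A $d$-element subset $X$ of $N\cup i$ is a basis of $\M$ exactly when it spans $\mathrm{Q}$ and the map $(\lambda_e)\mapsto\sum_e\lambda_ez_e$ is an isomorphism from the $b$-dimensional space of linear relations among $(v_e)_{e\in X}$ to $\FF^b$. Over $\mathbb{Q}$, a generic choice of the $z_e$ gives $Z(\varnothing)=s_0$ and $Z(i)=s_1$.

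Over a finite field, choose the $z_e$ independently and uniformly. The map is then an isomorphism with the same positive probability for every spanning $X$. So $s_1Z(\varnothing)-s_0Z(i)$ has mean zero. It is nonpositive whenever $Z(\varnothing)=0$, and $Z(\varnothing)$ is not always zero. In either case, some choice of the $z_e$ satisfies
\[
Z(\varnothing)>0,\qquad s_1Z(\varnothing)\ge s_0Z(i).
\]
\end{enumerate}

For that choice,
\[
R(I,J)=\frac{Z(\varnothing)}{Z(i)}\cdot\frac{Z(J\cup i)}{Z(J)}\ge\frac{n\ell-d+1}{2d}\cdot\frac n\ell.
\]
As $\ell\to\infty$, the right side tends to $n^2/(2d)$, which is at least $n^2/(4b)$. This gives \eqref{eq:example} and proves Theorem \ref{thm:constants}.

\section{Proofs of Corollaries \ref{cor:covers}, \ref{cor:polynomial}, \ref{cor:monotone}, and \ref{cor:association}}

Write $p(X)=\PP(X\subseteq\B)$.

For Corollary \ref{cor:covers}, we may assume that $K$ is independent. We apply the usual proof of Shearer's lemma \cite{CGFS} to the function $\sigma$ of Theorem \ref{thm:submodular}. Order $K$, and let $K_e$ be the set of elements preceding $e$. By submodularity,
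\[
\sigma(I_l)\ge\sum_{e\in I_l}\big(\sigma(K_e\cup e)-\sigma(K_e)\big).
\]
Summing over $l$ gives $\sum_l\sigma(I_l)\ge r\sigma(K)=r\log p(K)$, and the corollary follows.

For Corollary \ref{cor:polynomial}, we may assume by continuity that $w$ is positive. Then $\partial_Xf(w)=f(w)\,p(X)/w^X$. Since $f$ is multiaffine, Theorem \ref{thm:sets} gives
\begin{align*}
f(w)\,f\Big(w+\frac{x+y}4\Big)
&=\sum_{X\cap Y=\varnothing}4^{-|X|-|Y|}\,x^Xy^Y\,f(w)\,\partial_{X\cup Y}f(w)\\
&\le\sum_{X,Y}x^Xy^Y\,\partial_Xf(w)\,\partial_Yf(w)=f(w+x)\,f(w+y).
\end{align*}

For Corollary \ref{cor:monotone}, let $J$ be the set of the $b$ elements, and write their new weights as $(1+y_e)w_e$ with $y_e\ge0$. The new probability that the basis contains $i$ is
\[
\sum_{Y\subseteq J}y^Yp(Y\cup i)\Big/\sum_{Y\subseteq J}y^Yp(Y).
\]
By Theorem \ref{thm:sets}, $p(Y\cup i)\le\mathrm{e}^2(b+1)^2\,p(i)\,p(Y)$ for every $Y\subseteq J$.

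For Corollary \ref{cor:association}, regard $\mathcal{A}_1$ and $\mathcal{A}_2$ as upward closed families of subsets of $I$ and of $J$. Then $p(X)\le\PP(\mathcal{A}_1)$ for $X\in\mathcal{A}_1$, and $p(Y)\le\PP(\mathcal{A}_2)$ for $Y\in\mathcal{A}_2$. The union bound and Theorem \ref{thm:sets} give
\[
\PP(\mathcal{A}_1\cap\mathcal{A}_2)\le\sum_{X\in\mathcal{A}_1}\sum_{Y\in\mathcal{A}_2}4^{|X|+|Y|}\,p(X)\,p(Y)\le5^{a+b}\ \PP(\mathcal{A}_1)\ \PP(\mathcal{A}_2).
\]

\begin{thebibliography}{HMWX26}

\bibitem[BCDP06]{BCDP} Anne-Severine Boudou, Pietro Caputo, Paolo Dai Pra, and Gustavo Posta,
\emph{Spectral gap estimates for interacting particle systems via a Bochner-type identity}.
J. Funct. Anal. {\bf 232} (2006), 222--258.

\bibitem[BH20]{BH} Petter Br\"and\'en and June Huh,
\emph{Lorentzian polynomials}.
Ann. of Math. (2) {\bf 192} (2020), 821--891.

\bibitem[CGFS86]{CGFS} Fan Chung, Ronald Graham, Peter Frankl, and James Shearer,
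\emph{Some intersection theorems for ordered sets and graphs}.
J. Combin. Theory Ser. A {\bf 43} (1986), 23--37.

\bibitem[EH20]{EH} Christopher Eur and June Huh,
\emph{Logarithmic concavity for morphisms of matroids}.
Adv. Math. {\bf 367} (2020), 107094.

\bibitem[FM92]{FM} Tom\'as Feder and Milena Mihail,
\emph{Balanced matroids}.
Proceedings of the 24th Annual ACM Symposium on Theory of Computing, 26--38, 1992.

\bibitem[HX24]{HX} Jiajun Hu and Jian Xiao,
\emph{Intersection theoretic inequalities via Lorentzian polynomials}.
Math. Ann. {\bf 390} (2024).

\bibitem[HMWX26]{HMWX} June Huh, Mateusz Micha{\l}ek, Botong Wang, and Jian Xiao,
\emph{Correlation inequalities for volume polynomials}.
arXiv:2610.34562.

\bibitem[HSW22]{HSW} June Huh, Benjamin Schr\"oter, and Botong Wang,
\emph{Correlation bounds for fields and matroids}.
J. Eur. Math. Soc. {\bf 24} (2022), 1335--1351.

\bibitem[HW17]{HW} June Huh and Botong Wang,
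\emph{Enumeration of points, lines, planes, etc.}
Acta Math. {\bf 218} (2017), 297--317.

\bibitem[JL23]{JL} Chen Jiang and Zhiyuan Li,
\emph{Algebraic reverse Khovanskii--Teissier inequality via Okounkov bodies}.
Math. Z. {\bf 305} (2023).

\bibitem[LL26]{LL} Jonathan Leake and Anqi Li,
\emph{Beyond the Bochner method: optimal spectral gaps for block dynamics of spin systems like the $O(N)$ model}.
arXiv:2611.05228.

\bibitem[LX17]{LX} Brian Lehmann and Jian Xiao,
\emph{Correspondences between convex geometry and complex geometry}.
\'Epijournal G\'eom. Alg\'ebrique {\bf 1} (2017).

\bibitem[LP16]{LP} Russell Lyons and Yuval Peres,
\emph{Probability on trees and networks}.
Cambridge University Press, New York, 2016.

\bibitem[Oxl11]{Oxley} James Oxley,
\emph{Matroid theory}.
Second edition. Oxford University Press, Oxford, 2011.

\bibitem[SW75]{SW} Paul Seymour and Dominic Welsh,
\emph{Combinatorial applications of an inequality from statistical mechanics}.
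Math. Proc. Cambridge Philos. Soc. {\bf 77} (1975), 485--495.

\end{thebibliography}

\end{document}
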